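# A short geometric proof of Hưng's injectivity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hưng's injectivity theorem says that the mod 2 cohomology of the space of $2^m$ unordered points in $\mathbb R^d$ is detected on the manifold of epicycles. The known proof deduces it from the computation of the homology of iterated loop spaces of spheres. We give a direct proof by induction on $d$. We project a configuration to $\mathbb R^{d-1}$ and stratify by the binary digits of the multiplicities. A nonzero class is then detected by one transverse intersection. The proof works for any number of points and uses no prior computation of the homology of configuration spaces.

## 1. Introduction

All homology and cohomology has coefficients in $\mathbb F_2$. We write $F(Z,n)$ for the ordered configuration space of $n$ points in $Z$, and $B_n(Z)=F(Z,n)/\Sigma_n$.

### The theorem

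Fix $0<\varepsilon<1/3$. Consider the complete binary tree of height $m$. An internal vertex $v$ has a depth $|v|$ and two children $v+$ and $v-$. Choose a unit vector $u_v\in S^{d-1}$, called an *arm*, at each internal vertex. Place the root at $0$ and the other vertices at
$$x_{v\pm}=x_v\pm\varepsilon^{|v|}u_v .$$

The $2^m$ leaves have distinct positions (see (E1) below). The automorphism group $G_m$ of the tree has order $2^{2^m-1}$ and is a Sylow 2-subgroup of $\Sigma_{2^m}$. By relabelling vertices, it acts freely on the choices of arms. We obtain a closed manifold and a map
$$\rho^d_m\colon\ M^d_m=(S^{d-1})^{2^m-1}/G_m\longrightarrow B_{2^m}(\mathbb R^d).$$
This is the map $\rho_{d,2^m}$ of [BCCLZ].

**Theorem** ([H, Theorem 3.1], [BCCLZ, Theorem 4.1]). *For $2\le d\le\infty$ and $m\ge0$, the homomorphism*
$$(\rho^d_m)^*\colon H^*(B_{2^m}(\mathbb R^d))\longrightarrow H^*(M^d_m)$$
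*is injective.*

### Previous work

The theorem is due to Hưng [H]. Blagojević, Cohen, Crabb, Lück and Ziegler [BCCLZ] found gaps in his argument and gave the only complete proof known to me. Their proof uses:

- May's approximation theorem [M];
- the Kudo–Araki computation of $H_*(\Omega^dS^{d+L})$ in terms of homology operations [KA];
- F. Cohen's identification of the weight filtration of this algebra with the filtration by the number of points [C];
- the cohomology of the extended squares $(Z\times Z)\times_{\mathbb Z/2}S^{d-1}$.

Thus it starts from a full description of $H_*(B_n(\mathbb R^d))$, as Hưng's argument does.

There is also a cellular approach to these groups, due to Fuks [F] for $d=2$ and Vassiliev [V] in general. As Giusti and Sinha explain [GS, §3], the general calculations there are again based on the known homology. Knudsen and Li [KL] have recently begun a direct approach to the cohomology through the Cartan–Leray spectral sequence.

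### What is new

We prove the theorem without any of the four inputs listed above. No operads, loop spaces, homology operations or bases of cohomology occur, and we never compute $H^*(M^d_m)$. The whole proof is in §§2–4. The classical formula for the Betti numbers of $B_n(\mathbb R^d)$ comes out as a by-product (§5).

The idea is as follows. Up to mod 2 homology, $B_n(\mathbb R^d)$ is built from submanifolds whose configurations consist of vertical columns of sizes $1,2,4,\dots$. Each such submanifold is homotopy equivalent to a product of configuration spaces of $\mathbb R^{d-1}$. By induction, its cohomology is detected by horizontal epicycles. We then replace each column of $2^j$ points by a copy of $M^d_j$, which is vertical at exactly one point.

Several ingredients have precedents. Vertical columns and the parity of binomial coefficients appear in [F, V]. Intersections of such loci with cycles of orbiting points appear in [GS]. The single vertical point of $M^d_j$ is the geometric form of a known Euler class computation; see [H] and [K, §3]. The pattern of the argument recalls the completing cycles of Bott and Samelson [BS] and Duflot's filtration by isotropy [D].

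### Standard facts used

Below, $H_c^*$ denotes sheaf cohomology with compact supports.

**(F1) Legendre and Kummer.** The 2-adic valuation $v_2(\mu!)$ equals $\mu$ minus the number of ones in the binary expansion of $\mu$. A multinomial coefficient is odd exactly when its parts add without carries in base 2. In particular, it is even if its total is a power of 2 and it has at least two nonzero parts.

**(F2) Duality** [B, V.9]. If $Z$ is a closed subset of an $N$-manifold $W$, then $H^i_c(Z)\cong H_{N-i}(W,W\setminus Z)$.

**(F3) Gysin maps.** Let $\iota\colon A\hookrightarrow U$ be a smooth submanifold of codimension $c$, closed as a subset. The Thom isomorphism gives a long exact sequence
$$\cdots\to H^{i-c}(A)\xrightarrow{\ \iota_!\ }H^i(U)\to H^i(U\setminus A)\to\cdots .$$
If $f\colon Y\to U$ is transverse to $A$, and $s\colon K=f^{-1}(A)\hookrightarrow Y$ is the inclusion, then $f^*\iota_!=s_!(f|_K)^*$. If $Y$ is a closed manifold, then $s_!$ is Poincaré dual to $s_*$.

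**(F4) Leray's theorem** [B, Ch. IV], [I, Ch. VII]. Let $\pi\colon E\to S$ be a map of locally compact metrizable spaces, all of whose fibres are homeomorphic to $\mathbb R^n$. The sheaf $\mathcal F=R^n\pi_!\mathbb F_2$ has stalks $H^n_c(\pi^{-1}(z))=\mathbb F_2$. For every locally closed $Z\subset S$,
$$H^i_c(\pi^{-1}Z)\cong H^{i-n}_c(Z;\mathcal F).$$
If $O\subset S$ is open, a degree $n$ class on $\pi^{-1}O$ with support proper over $O$ defines a section of $\mathcal F|_O$. The values of this section are the restrictions of the class to the fibres.

## 2. Forests

We need three properties of epicycles.

**(E1)** *If $v$ is the last common ancestor of two distinct leaves $w,w'$, then $\langle x_w-x_{w'},u_v\rangle\ne0$.* This holds because $\varepsilon+\varepsilon^2+\cdots<1$.

**(E2)** *The point $x_v$ is the barycentre of the leaves descending from $v$.* This holds because each internal vertex is the midpoint of its children.

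**(E3)** *$M^1_m$ is a single point.* Indeed, $G_m$ acts freely on $(S^0)^{2^m-1}$, which has $|G_m|$ elements.

A *forest of weight $n$* is a list $\lambda=(m_1,\dots,m_\ell)$ of tree heights with $\sum_i2^{m_i}=n$. Put $M^d_\lambda=\prod_iM^d_{m_i}$. Choose disjoint open balls in $\mathbb R^d$ with centres $c_i$ and radii $2r_i$, and define
$$\rho^d_\lambda\colon M^d_\lambda\to B_n(\mathbb R^d),\qquad (y_i)\longmapsto\bigcup_i\big(c_i+r_i\,\rho^d_{m_i}(y_i)\big).$$
The $i$th tree stays in the $i$th ball. The homotopy class of $\rho^d_\lambda$ does not depend on the balls. For $d\ge2$ we can shrink them and move their centres, and for $d=1$ the target is contractible.

Let $\lambda(n)$ be the forest given by the binary expansion of $n$. We prove the following statement, whose case $n=2^m$ is the Theorem for finite $d$.

**Theorem′.** *For all integers $d\ge1$ and $n\ge0$, the map $\rho^d_{\lambda(n)}$ is injective on cohomology.*

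It is enough to detect each class on some forest:

**Lemma 1.** *For every forest $\lambda$ of weight $n$, the map $\rho^d_\lambda$ factors up to homotopy through $\rho^d_{\lambda(n)}$.*

*Proof.* If $\lambda$ has two trees of equal height, join them at a new root to get a forest $\lambda'$. Fixing the arm at the new root gives a map $M^d_\lambda\to M^d_{\lambda'}$. Its composite with $\rho^d_{\lambda'}$ is $\rho^d_\lambda$, for a suitable choice of balls. Repeat until all heights are distinct. ∎

## 3. The binary stratification

Let $d\ge2$ and $n\ge1$. Write $\mathbb R^d=X\times\mathbb R$, with $X=\mathbb R^{d-1}$ *horizontal* and the last factor *vertical*. Let $B=B_n(\mathbb R^d)$. Projection to $X$ gives a map
$$\pi\colon B\longrightarrow X^n/\Sigma_n .$$
We write points of the target as formal sums $D=\sum_xD(x)\,x$ of degree $n$. The fibre of $\pi$ over $D$ is $\prod_xB_{D(x)}(\mathbb R)\cong\mathbb R^n$. Put
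$$D!=\prod_xD(x)!,\qquad \kappa(D)=v_2(D!).$$

Let $D=\sum_i\mu_ix_i$, with the $x_i$ distinct, and choose disjoint small open balls $O_i\ni x_i$. The sums having degree $\mu_i$ in each $O_i$ form a *basic neighbourhood* $O$ of $D$. The quotient map $q\colon\prod_iO_i^{\mu_i}\to O$ is proper, and
$$|q^{-1}(D')|=D!/D'!\qquad(D'\in O).\tag{1}$$
Hence $\kappa(D')\le\kappa(D)$ on $O$, with equality exactly when the number (1) is odd. So the strata $T_k=\{\kappa=k\}$ are locally closed, and the sets
$$W_k=\pi^{-1}\{\kappa\le k\}$$
form an open filtration $\varnothing=W_{-1}\subset W_0\subset\dots\subset W_n=B$.

Expanding the multiplicities in base 2, we can write each $D$ uniquely as
$$D=\sum_{j\ge0}2^jD_j,$$
where the $D_j$ are finite subsets of $X$, not necessarily disjoint. Call $\nu=(n_0,n_1,\dots)$, with $n_j=|D_j|$, the *type* of $D$. Then $\sum_j2^jn_j=n$, and by (F1),
$$\kappa(D)=k(\nu):=\sum_jn_j(2^j-1).$$

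**Lemma 2.** *The map $(D_j)\mapsto\sum_j2^jD_j$ is a homeomorphism*
$$\coprod_{k(\nu)=k}\ \prod_jB_{n_j}(X)\longrightarrow T_k .$$

*Proof.* It is a continuous bijection. Let $D\in T_k$, let $O$ be a basic neighbourhood of $D$, and let $D'\in O\cap T_k$. Since (1) is odd, for each $i$ the numbers $D'(x)$ with $x\in O_i$ add up to $\mu_i$ without carries. Thus $D'_j$ has exactly one point in $O_i$ if $x_i\in D_j$, and none otherwise. The balls $O_i$ can be taken arbitrarily small, so the inverse is continuous. ∎

In particular, $T_k$ is a manifold. Choose disjoint open balls $X_0,X_1,\dots$ in $X$. For $k(\nu)=k$, put
$$V_\nu=\prod_jB_{n_j}(X_j)\subset T_k,\qquad A_\nu=\pi^{-1}(V_\nu).$$
Let $V_k$ and $A_k$ be the disjoint unions of these spaces over all $\nu$ with $k(\nu)=k$. Each inclusion $X_j\subset X$ is isotopic through embeddings to a homeomorphism. So by Lemma 2, the open inclusion $V_k\subset T_k$ is a homotopy equivalence.

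A configuration in $A_\nu$ consists, for each $j$, of $n_j$ vertical columns of $2^j$ points standing over distinct points of $X_j$. Locally, $A_\nu$ is defined by the linear conditions that each column stays vertical. It is therefore a smooth submanifold of $B$ of codimension $(d-1)k$. The map $A_\nu\to V_\nu$ is a fibre bundle with fibre $\mathbb R^n$, hence a homotopy equivalence.

Finally, put
$$U_k=W_{k-1}\cup A_k=W_k\setminus\pi^{-1}(T_k\setminus V_k).$$
This is an open subset of $W_k$, and $A_k$ is closed in it. The next lemma shows that passing from $W_k$ to $U_k$ loses nothing.

**Lemma 3.** *The restriction $H^*(W_k)\to H^*(U_k)$ is an isomorphism.*

*Proof.* Put $Z=T_k\setminus V_k$. By (F2) in the manifold $T_k$, we have $H_c^*(Z)=0$. By (F2) in the manifold $W_k$, we must show that $H_c^*(\pi^{-1}Z)=0$. By (F4), it therefore suffices to show that $\mathcal F=R^n\pi_!\mathbb F_2$ is constant on $T_k$.

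Let $O$ be a basic neighbourhood of $D=\sum_i\mu_ix_i\in T_k$. Let $L\subset\pi^{-1}O$ consist of the configurations whose points over $O_i$ have last coordinates $1,2,\dots,\mu_i$, for every $i$. Then $L\cong\prod_iO_i^{\mu_i}$ is a submanifold of codimension $n$, and $\pi|_L$ is the proper map $q$. The last coordinates of the $n$ points are local coordinates on each fibre of $\pi$, so $L$ is transverse to every fibre.

The Thom class of $L$ thus defines a section of $\mathcal F|_O$ whose value at $D'$ is $|q^{-1}(D')|$ modulo 2. By (1), this section is nowhere zero on $O\cap T_k$. Hence $\mathcal F|_{T_k}$ is locally constant with stalk $\mathbb F_2$. It is constant because $\mathbb F_2$ has no nontrivial automorphism. ∎

## 4. The induction

Let $\iota\colon A_k\hookrightarrow U_k$ be the inclusion.

**Lemma 4.** *Assume Theorem′ in dimension $d-1$, and let $0\ne\zeta\in H^*(A_k)$. Then there are a forest $\lambda$ of weight $n$ and a closed submanifold $Y\subset M^d_\lambda$ such that, for a suitable choice of balls, $f=\rho^d_\lambda|_Y$ takes values in $U_k$ and $f^*\iota_!\zeta\ne0$.*

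*Proof.* Choose $\nu=(n_j)$ with $k(\nu)=k$ and $\zeta|_{A_\nu}\ne0$. For each $j$, take the map $\rho^{d-1}_{\lambda(n_j)}$ with its balls inside $X_j$. By hypothesis and the Künneth theorem, the product of these maps,
$$g\colon K=\prod_jM^{d-1}_{\lambda(n_j)}\longrightarrow V_\nu ,$$
is injective on cohomology.

*Step 1: construction of $Y$.* To each leaf of $\lambda(n_j)$ attach a complete binary tree of height $j$, which we call a *crown*. Doing this for all $j$ gives a forest $\lambda$ of weight $\sum_j2^jn_j=n$. Its arms are the *old* arms of the forests $\lambda(n_j)$, together with $\sum_jn_j(2^j-1)=k$ *new* arms in the crowns. Define $\rho^d_\lambda$ using the same centres, in $X\times0$, and the same radii as for $g$.

Let $Y\subset M^d_\lambda$ be the closed submanifold on which all old arms are horizontal, and let $f=\rho^d_\lambda|_Y$. Forgetting the new arms gives a map $Y\to K$. By (E3), this map sends the locus where all new arms are vertical diffeomorphically onto $K$. We identify that locus with $K$. Then $K$ is a retract of $Y$, and
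$$f(K)\subset A_\nu,\qquad \pi\circ f|_K=g .$$
Since $A_\nu\to V_\nu$ is a homotopy equivalence and $g^*$ is injective,
$$(f|_K)^*\zeta\ne0.\tag{2}$$

*Step 2: $f(Y)\subset U_k$ and $f^{-1}(A_k)=K$.* Let $y\in Y$. Two leaves in different crowns have different projections to $X$. If they are in the same tree, this follows from (E1), because the arm at their last common ancestor is old and hence horizontal. Otherwise they lie in disjoint balls centred on $X\times 0$, and these balls have disjoint projections.

Thus $\kappa(\pi f(y))$ is the sum of the values of $\kappa$ on the projections of the individual crowns. By (F1), a crown of height $j$ contributes at most $v_2((2^j)!)=2^j-1$, with equality exactly when its leaves lie on one vertical line. By (E2), this happens exactly when all its arms are vertical. Hence $\kappa(\pi f(y))\le k$, with equality exactly when $y\in K$. So $f$ maps $Y\setminus K$ into $W_{k-1}$ and $K$ into $A_\nu$.

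*Step 3: $f$ is transverse to $A_k$.* Let $y\in K$. Lift $y$ to the product of spheres. This labels the points of $f(y)$, and of all nearby configurations, by the leaves of $\lambda$. For such a configuration, let $b_v$ be the barycentre of the leaves descending from $v$. For each of the $k$ vertices $v$ carrying a new arm, let $\phi_v\in X$ be the horizontal part of $b_{v+}-b_{v-}$.

The smooth map $\phi=(\phi_v)$ is defined near $f(y)$, takes values in $X^k$, and vanishes on $A_\nu$. By (E2), $\phi_v\circ f$ is a positive constant times the horizontal part of $u_v$. The horizontal part is a local coordinate system on $S^{d-1}$ at either pole. So $\phi\circ f$ is a submersion at $y$. Since $A_\nu$ has codimension $(d-1)k=\dim X^k$, the map $f$ is transverse to $A_\nu$ at $y$.

*Step 4: conclusion.* Let $s\colon K\hookrightarrow Y$ be the inclusion. By Steps 2 and 3 and (F3),
$$f^*\iota_!\zeta=s_!\,(f|_K)^*\zeta .$$
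Since $K$ is a retract of the closed manifold $Y$, the map $s_*$ is injective, and so is its Poincaré dual $s_!$. By (2), the right-hand side is nonzero. ∎

**Proof of Theorem′.** We use induction on $d$, for all $n$ at once. If $d=1$ or $n=0$, then $B_n(\mathbb R^d)$ is contractible and the statement is clear.

Let $d\ge2$, $n\ge1$ and $0\ne\xi\in H^*(B)$. Take the least $k$ with $\xi|_{W_k}\ne0$. By Lemma 3, $\xi|_{U_k}\ne0$. This class vanishes on $U_k\setminus A_k=W_{k-1}$, so by (F3) it equals $\iota_!\zeta$ for some $\zeta\ne0$. By Lemma 4, $(\rho^d_\lambda)^*\xi\ne0$ for some forest $\lambda$ of weight $n$. By Lemma 1, $(\rho^d_{\lambda(n)})^*\xi\ne0$. ∎

**Proof of the Theorem.** For finite $d$, take $n=2^m$ in Theorem′.

For $d=\infty$ the usual transfer argument applies. The spaces $(S^\infty)^{2^m-1}$ and $F(\mathbb R^\infty,2^m)$ are contractible free $G_m$-spaces. So $\rho^\infty_m$ is a weak equivalence followed by the covering $F(\mathbb R^\infty,2^m)/G_m\to B_{2^m}(\mathbb R^\infty)$. This covering has odd degree and is therefore injective on mod 2 cohomology. ∎

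## 5. Two remarks

Neither remark is used in the proof.

**Betti numbers.** Lemma 4 shows that $\iota_!$ is injective. With Lemma 3, the Gysin sequences become short exact:
$$0\to H^{*-(d-1)k}(V_k)\to H^*(W_k)\to H^*(W_{k-1})\to0 .$$
Put $P_d(z,t)=\sum_{n,i}\dim H^i(B_n(\mathbb R^d))\,z^nt^i$. Then
$$P_1(z,t)=\frac1{1-z},\qquad P_d(z,t)=\prod_{j\ge0}P_{d-1}\big(z^{2^j}t^{(d-1)(2^j-1)},\,t\big).$$
By induction on $d$,
$$P_d(z,t)=\prod_{a\ge0}\ \prod_{1\le i_1\le\dots\le i_a\le d-1}\big(1-z^{2^a}t^{\,i_1+2i_2+\dots+2^{a-1}i_a}\big)^{-1},$$
since the $j$th substitution appends $j$ copies of $d-1$ to $(i_1,\dots,i_a)$. This is the additive form of the computation of [KA, C], from which the earlier proof starts.

**The Sylow quotient.** The preface of [BCCLZ] describes the Theorem as equivalent to the injectivity of $H^*(F(\mathbb R^d,2^m)/G_m)\to H^*(M^d_m)$. That statement would imply the Theorem, but it is false for $2\le d<\infty$ and $m\ge3$.

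To see this, let $n=2^m$ and $N=(d-1)(n-1)$. Then $\dim H^N(F(\mathbb R^d,n))=(n-1)!$ by [C]. By the transfer exact sequence, passing to a double cover at most doubles each mod 2 Betti number. The quotient map by $G_m$ is a tower of $n-1$ double covers. Hence
$$\dim H^N(F(\mathbb R^d,n)/G_m)\ \ge\ \frac{(n-1)!}{2^{n-1}}\ >\ 1=\dim H^N(M^d_m).$$
So the correct statement is the one in [BCCLZ, Theorem 4.1], which is the one proved here.

## References

[BCCLZ] P. V. M. Blagojević, F. R. Cohen, M. C. Crabb, W. Lück, G. M. Ziegler, *Equivariant Cohomology of Configuration Spaces mod 2: The State of the Art*, Lecture Notes in Math. 2282, Springer, 2021. Numbering as in arXiv:2004.12350.

[B] G. E. Bredon, *Sheaf Theory*, 2nd ed., Springer, 1997.

[BS] R. Bott, H. Samelson, Applications of the theory of Morse to symmetric spaces, *Amer. J. Math.* 80 (1958), 964–1029.

[C] F. R. Cohen, The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$, in *The Homology of Iterated Loop Spaces*, Lecture Notes in Math. 533, Springer, 1976, 207–351.

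[D] J. Duflot, Smooth toral actions, *Topology* 22 (1983), 253–265.

[F] D. B. Fuks, Cohomologies of the braid group mod 2, *Funct. Anal. Appl.* 4 (1970), 143–151.

[GS] C. Giusti, D. Sinha, Fox–Neuwirth cell structures and the cohomology of symmetric groups, arXiv:1110.4137.

[H] Nguyễn H. V. Hưng, The mod 2 equivariant cohomology algebras of configuration spaces, *Pacific J. Math.* 143 (1990), 251–286.

[I] B. Iversen, *Cohomology of Sheaves*, Springer, 1986.

[K] R. N. Karasev, Regular embeddings of manifolds and topology of configuration spaces, arXiv:1006.0613.

[KA] T. Kudo, S. Araki, Topology of $H_n$-spaces and $H$-squaring operations, *Mem. Fac. Sci. Kyūsyū Univ. Ser. A* 10 (1956), 85–120.

[KL] B. Knudsen, D. Li, Configuration spaces and the Arone–Mahowald theorem, arXiv:2606.20248.

[M] J. P. May, *The Geometry of Iterated Loop Spaces*, Lecture Notes in Math. 271, Springer, 1972.

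[V] V. A. Vassiliev, *Complements of Discriminants of Smooth Maps: Topology and Applications*, Transl. Math. Monogr. 98, Amer. Math. Soc., 1992.
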